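\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Exact Count and Sharp Sum Rules for Local Polariton Modes in Bragg Multiple Quantum Well Structures with Many Defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Bragg multiple quantum well structure with any number $M$ of nonresonant defects in the interwell spacing, placed at arbitrary distances from each other. An explicit recursion gives the exact number of local polariton modes. For a narrow band gap this number always lies between $M+1$ and $2M$. The mode frequencies in each half of the gap obey a two-sided sum rule with best possible constants. The same analysis gives a sharp limit on the attenuation caused by the defects in the pass bands.
\end{abstract}

\maketitle

\noindent
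Quantum wells spaced by half the wavelength of light at the exciton frequency $\Omega_0$ are so strongly coupled by radiation that a wide stop band forms around $\Omega_0$ \cite{Ivchenko,Hubner}. Its half-width, $\Delta=(2\Gamma_0\Omega_0/\pi)^{1/2}$, far exceeds the radiative width $\Gamma_0$ of one well. The stop band of such a Bragg multiple quantum well (MQW) structure consists of two gaps that touch at $\Omega_0$ \cite{Gap}. We call them the upper and lower half-gaps.

Local modes of MQWs with defects were introduced by Citrin \cite{Citrin}. Deych, Yamilov, and Lisyansky \cite{DYL} showed that one defect in a Bragg structure binds two modes. They identified a barrier of altered width (the $a$-defect) as the defect whose modes best withstand absorption. A similar doubling occurs for a phase slip in an infiltrated photonic crystal \cite{Sivachenko}. Reference \cite{DYL2} also treated one displaced well, which amounts to two adjacent $a$-defects. Two modes were found there, and two more were expected but not located. Structures with several detuned wells have been studied numerically \cite{DEL}. To our knowledge, neither the number of modes nor a constraint on their frequencies is known for a general arrangement of $a$-defects.

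In this letter we obtain both, for any number $M$ of $a$-defects at any distances. In the narrow-gap limit, the number $N$ of modes and their frequencies $\omega_m$ satisfy
\begin{equation}
M+1\le N\le 2M,\qquad
\frac{3\pi M}{8}\le\sum_{m=1}^{N}\arccos\frac{|\omega_m-\Omega_0|}{\Delta}\le\frac{\pi M}{2}.
\label{summary}
\end{equation}
These inequalities follow from the exact count, Eq.~(\ref{count}), and from a sum rule for each half-gap, Eq.~(\ref{exact}). Both are proved for arbitrary $\Gamma_0$. The sum rule is a polariton counterpart of the bounds $\frac14\int V\le\sum|E_m|^{1/2}\le\frac12\int V$ on the levels of $-d^2/dx^2-V$ with $V\ge0$. The upper one is due to Hundertmark, Lieb, and Thomas \cite{HLT}. The lower one \cite{GGM} follows from the Zakharov--Faddeev trace formula \cite{ZF}. Upper bounds of this type are also known in gaps of periodic and Dirac operators \cite{FS}. Those theorems do not apply here, because the response of the wells has a pole inside the gap and every defect displaces half of the lattice. We do borrow two ideas from them: monotonicity of partial sums of eigenvalues, and the use of a trace formula.

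We use the model of Ref.~\cite{DYL}, with identical thin wells at points $z_n$, propagation along the growth axis, and no damping:
\begin{equation}
(\Omega_0^2-\omega^2)P_n=\frac{c}{\pi}\Gamma_0E(z_n),\qquad
E''+\frac{\omega^2}{c^2}E=-4\pi\frac{\omega^2}{c^2}\sum_nP_n\delta(z-z_n).
\label{model}
\end{equation}
All spacings equal $a=\pi c/\Omega_0$, except for $M$ barriers of widths $b_1,\dots,b_M$. Let $\ell_j\ge a$ be $a$ times the number of wells between the $j$th and $(j+1)$th of these barriers. A local mode is a solution that decays at both infinities, with $\omega\ne\Omega_0$ in the gap. Put $H=(c/\omega)E'$. A barrier of width $d$ acts on the vector $(E,H)$ by the matrix $R(\omega d/c)$, and a well acts by $S$, where
\begin{equation}
R(\varphi)=\begin{pmatrix}\cos\varphi&\sin\varphi\\-\sin\varphi&\cos\varphi\end{pmatrix},\qquad
S=\begin{pmatrix}1&0\\ \beta&1\end{pmatrix},\qquad
\beta=\frac{4\Gamma_0\omega}{\omega^2-\Omega_0^2}.
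\end{equation}

Let $\varepsilon=\pi(\omega-\Omega_0)/\Omega_0$, $t=\tan(\varepsilon/2)$, and $u=\beta/2$. Up to irrelevant signs, the structure is a sequence of cells $C=R(\varepsilon/2)SR(\varepsilon/2)$, with a rotation $R(\omega(b_j-a)/c)$ inserted at each defect. Multiplication gives
\begin{equation}
C=1+2\cos^2\frac{\varepsilon}{2}\begin{pmatrix}t(u-t)&t(1+ut)\\u-t&t(u-t)\end{pmatrix}.
\label{cell}
\end{equation}
For $0<\omega<2\Omega_0$, both $t$ and $u$ have the sign of $\varepsilon$. The ratio $t/u$ grows monotonically as $\omega$ moves away from $\Omega_0$ in either direction. The gap $\omega_l<\omega<\omega_u$ is the region $t/u<1$. In it we define an angle $\theta\in(0,\pi)$ and a decay constant $\kappa>0$ by
\begin{equation}
\sin\frac{\theta}{2}=\cos\frac{\varepsilon}{2}\,\sqrt{1-t/u},\qquad
\sinh\frac{\kappa a}{2}=\sqrt{ut}\,\sin\frac{\theta}{2}.
\label{theta}
\end{equation}
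In each half-gap, $\theta$ falls monotonically from $\pi$ at $\Omega_0$ to $0$ at the outer edge. Equations (\ref{cell}) and (\ref{theta}) give $C_{11}=\cosh\kappa a$ and $C_{21}/C_{12}=\tan^2(\theta/2)$. Since $\det C=1$, in the upper half-gap $C$ is exactly the propagator over a distance $a$ of the system
\begin{equation}
\frac{dE}{dx}=pH,\qquad \frac{dH}{dx}=rE,\qquad p=\kappa\cot\frac\theta2,\qquad r=\kappa\tan\frac\theta2 .
\label{aux}
\end{equation}
The same is true in the lower half-gap after the change $H\to-H$, which reverses all rotations.

We assume that the defects are nonresonant:
\begin{equation}
\sin[\omega(b_j-a)/c]\ne0\quad\text{for }\omega_l\le\omega\le\omega_u .
\label{nonres}
\end{equation}
The phase slips $\varphi_j(\omega)\in(0,\pi)$, defined by $\varphi_j\equiv\pm\omega(b_j-a)/c\pmod\pi$, are then continuous. The plus sign refers to the upper half-gap and the minus sign to the lower one. We write $\Phi=\sum_j\varphi_j$. In either half-gap, the problem is now Eq.~(\ref{aux}) with rotations $R(\varphi_j)$ at points $x_j$, where $x_{j+1}-x_j=\ell_j$.

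By the narrow-gap limit we mean $\Gamma_0/\Omega_0\to0$ at fixed noninteger $b_j/a$ and fixed $\Delta\ell_j/c$. In this limit the $\varphi_j$ are constant, and
\begin{equation}
\cos\frac\theta2=\frac{|\omega-\Omega_0|}{\Delta},\qquad \kappa=\frac{\Delta}{c}\sin\frac\theta2 .
\label{narrow}
\end{equation}

To count the modes we use the Pr\"ufer angle of Sturm oscillation theory. Put $E=\rho\cos\chi$ and $H=-\rho\sin\chi$. Then $\chi$ jumps by $\varphi_j$ at $x_j$, and elsewhere
\begin{equation}
d\chi/dx=p\sin^2\chi-r\cos^2\chi .
\label{prufer}
\end{equation}
The stationary points of this flow are $\pm\theta/2$ modulo $\pi$. The solution decaying on the left has $\chi=-\theta/2$ for $x<x_1$. It also decays on the right exactly when
\begin{equation}
F\equiv\chi(x_M+0)-\theta/2
\end{equation}
is a multiple of $\pi$. Regarded as a function of independent parameters $p,r,\varphi_j$, the mismatch $F$ has three properties.

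(i) It increases with $p$ and with each $\varphi_j$, and decreases with $r$. This follows from the comparison theorem for Eq.~(\ref{prufer}) and from $\tan^2(\theta/2)=r/p$. Along any smooth curve on which $p$ falls and $r$ grows with $\theta$, one has $dF/d\theta\le-1/2$.

(ii) It satisfies $-\pi<F<M\pi$, because the flow cannot cross a stationary point and each jump lies in $(0,\pi)$.

(iii) Let $\kappa$ tend to a positive limit. If $\theta\to\pi$, then $p\to0$ and $r\to\infty$. The flow returns $\chi$ to $-\pi/2$ before each jump, so $F\to\varphi_M-\pi<0$. If $\theta\to0$, then $p\to\infty$ and $r\to0$. The flow carries $\chi$ up to the next multiple of $\pi$, so $F\to(M-1)\pi+\varphi_M$.

In the actual structure, $F$ increases strictly with $|\omega-\Omega_0|$. To see this, denote $\partial/\partial\omega$ by a dot. For a real solution of Eq.~(\ref{model}), $H\dot E-E\dot H=\rho^2\dot\chi$, and
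\begin{equation}
\frac{d}{dz}(H\dot E-E\dot H)=\frac{E^2+H^2}{c}-\dot\beta\sum_nE^2\delta(z-z_n)>0,
\end{equation}
since $\dot\beta<0$. The angle of the solution decaying on the left therefore grows with $\omega$, and that of the solution decaying on the right falls. Their difference is $\pm F$ modulo $\pi$, with the minus sign in the lower half-gap, which proves the claim. By (ii) and (iii), the modes of a half-gap, numbered outward from $\Omega_0$, are then given by
\begin{equation}
F(\omega_m)=(m-1)\pi,\qquad m=1,2,\dots
\label{quant}
\end{equation}

At the outer edge $\theta=r=0$, and $p$ takes the value $p_e=2|t|/a\simeq\Delta/c$. There Eq.~(\ref{prufer}) integrates to the recursion
\begin{equation}
\chi_1=\varphi_1,\qquad \cot\tilde\chi_j=\cot\chi_j-p_e\ell_j,\qquad \chi_{j+1}=\tilde\chi_j+\varphi_{j+1}.
\label{rec}
\end{equation}
Here $\tilde\chi_j$ lies between the same two multiples of $\pi$ as $\chi_j$, and $\tilde\chi_j=\chi_j$ if $\chi_j$ is itself such a multiple. The edge value of $F$ is $\chi_M$. We have $\chi_M\ge\Phi$, strictly so for $M\ge2$ because $\tilde\chi_1>\chi_1$. The numbers of modes in the upper and lower half-gaps are therefore
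\begin{equation}
N_\pm=\lceil\chi_M/\pi\rceil,\qquad \lfloor\Phi/\pi\rfloor+1\le N_\pm\le M,
\label{count}
\end{equation}
where all quantities are taken at $\omega_u$ for $N_+$ and at $\omega_l$ for $N_-$.

The two edge values of $\Phi$ add up to $M\pi+(\omega_u-\omega_l)\sum_j(b_j-a)/c$. Hence $M+1\le N_++N_-\le2M$ for any $\Gamma_0$, provided $\sum_j(b_j-a)\ge0$. In the narrow-gap limit the two values add up to $M\pi$, and this proviso is not needed.

Every number in this range occurs. Take all $b_j$ slightly above $a$, so that $N_-=M$. Then $N_+=1$ if all $\ell_j=a$, and $N_+=M$ if all $\ell_j$ are large. Inserting one well changes $\chi_M$ by less than $\pi$, because the steps of Eq.~(\ref{rec}) are increasing and commute with a shift by $\pi$. So $N_+$ passes through all intermediate values.

For one defect, $F=\varphi-\theta$, and each half-gap has one mode, at $\theta=\varphi$. With Eq.~(\ref{narrow}), this reproduces the two frequencies of Ref.~\cite{DYL} to leading order. Condition (\ref{nonres}) matters even here. If $b>a$ and the condition fails inside a half-gap, $F$ crosses two multiples of $\pi$ there, and that half alone contains at least two modes. For two defects, Eq.~(\ref{rec}) shows that a half-gap contains a second mode exactly when
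\begin{equation}
p_e\ell_1>\cot\varphi_1+\cot\varphi_2 .
\label{two}
\end{equation}

We now turn to the frequencies. The function $K(\omega)=\kappa/\sin(\theta/2)$ is continuous and positive on the closed gap. In a given half-gap, let $K^{\min}$, $K^{\max}$, $\varphi_j^{\min}$, and $\varphi_j^{\max}$ denote extreme values, and put $\Lambda=K^{\max}/K^{\min}$. Expansion of Eq.~(\ref{theta}) gives $\Lambda=1+\Delta/4\Omega_0+O(\Delta^2/\Omega_0^2)$. We shall prove that the modes of this half-gap obey
\begin{equation}
\frac{1}{2\Lambda}\sum_{j=1}^M\varphi_j^{\min}\Bigl(1+\frac{\varphi_j^{\min}}{\pi}\Bigr)
\le\sum_m\theta(\omega_m)\le\Lambda\sum_{j=1}^M\varphi_j^{\max}.
\label{exact}
\end{equation}
The distances $\ell_j$ do not enter, and $\Lambda$ does not depend on the defects. In the narrow-gap limit, Eq.~(\ref{exact}) becomes
\begin{equation}
\frac14\sum_j\varphi_j\Bigl(1+\frac{\varphi_j}{\pi}\Bigr)\le\sum_m\arccos\frac{|\omega_m-\Omega_0|}{\Delta}\le\frac12\sum_j\varphi_j .
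\label{rule}
\end{equation}
In that limit the slips for the two half-gaps are $\varphi_j$ and $\pi-\varphi_j$. Adding the two versions of Eq.~(\ref{rule}) and using $\varphi^2+(\pi-\varphi)^2\ge\pi^2/2$ gives the second part of Eq.~(\ref{summary}).

We first hold the $\varphi_j$ fixed and treat $\kappa$ and $\theta$ as independent. By (i)--(iii), for each $\kappa>0$ there are exactly $M$ values $\theta=\lambda_1(\kappa)>\dots>\lambda_M(\kappa)$ in $(0,\pi)$ at which a mode exists. They depend smoothly on $\kappa$, and $F=(m-1)\pi$ at $\theta=\lambda_m$. To represent them by a matrix, write
\begin{equation}
(E,H)=A\,(1,\tan\tfrac\theta2)+B\,(1,-\tan\tfrac\theta2),
\label{AB}
\end{equation}
so that $A\propto e^{\kappa x}$ and $B\propto e^{-\kappa x}$ between the defects. Put $\hat A=Ae^{i\theta/2+i\Phi(x)}$ and $\hat B=Be^{-i\theta/2+i\Phi(x)}$, with $\Phi(x)=\sum_{x_j<x}\varphi_j$. The rotation $R(\varphi)$ multiplies $E\pm iH$ by $e^{\mp i\varphi}$. Consequently $\hat A+\hat B$ is continuous at $x_j$, while $\hat Ae^{-i\theta}+\hat Be^{i\theta}$ is multiplied by $e^{2i\varphi_j}$.

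Let $\psi_j$ be the jump of $\hat B$ at $x_j$. For a local mode the $\psi_j$ do not all vanish, and the first condition gives
\[
\hat A(x)=\sum_{x_k>x}\psi_ke^{-\kappa|x-x_k|},\qquad \hat B(x)=\sum_{x_k<x}\psi_ke^{-\kappa|x-x_k|}.
\]
The second condition becomes
\[
\frac{\sin(\theta-\varphi_j)}{\sin\varphi_j}\,\psi_j
=e^{-i\theta}\sum_{k>j}e^{-\kappa|x_j-x_k|}\psi_k+e^{i\theta}\sum_{k<j}e^{-\kappa|x_j-x_k|}\psi_k .
\]
This is the Hermitian eigenvalue problem $(\re Z)\psi=\cot\theta\,(\im Z)\psi$. Here $\re Z=(Z+Z^\dagger)/2$, $\im Z=(Z-Z^\dagger)/2i$, and $Z(\kappa)$ is the upper triangular matrix with
\begin{equation}
Z_{jj}=\cot\varphi_j+i,\qquad Z_{jk}=2ie^{-\kappa(x_k-x_j)}\quad(k>j).
\label{Z}
\end{equation}
The matrix $\im Z$ has elements $e^{-\kappa|x_j-x_k|}$ and is positive definite. The $M$ distinct numbers $\cot\lambda_m$ therefore exhaust the eigenvalues.

For any matrix $W$ with $\im W>0$, the angles in $(0,\pi)$ defined by this eigenvalue problem are called the phases of $W$. Denote their sum by $\Theta(W)$. Simultaneous diagonalization of $\re W$ and $\im W$ shows that $\Theta(W)$ is a continuous branch of $\arg\det W$. Now $\det Z$ is independent of $\kappa$, and $Z$ becomes diagonal as $\kappa\to\infty$. It follows that
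\begin{equation}
\sum_{m=1}^M\lambda_m(\kappa)=\Phi\quad\text{for all }\kappa>0,
\label{trace}
\end{equation}
and that the $\lambda_m$ tend to the $\varphi_j$, in decreasing order, as $\kappa\to\infty$.

Next we show that the partial sums $\sigma_m=\lambda_1+\dots+\lambda_m$ satisfy
\begin{equation}
\sigma_m(\kappa_2)\le\sigma_m(\kappa_1)\quad\text{for }\kappa_2>\kappa_1>0 .
\label{mono}
\end{equation}
By the min-max principle, $\sigma_m$ is the maximum of $\Theta(X^\dagger ZX)$ over $M\times m$ matrices $X$ of rank $m$ (Lemma 4.4 of Ref.~\cite{Wang}). Continue Eq.~(\ref{Z}) to complex arguments $w=\kappa+i\tau$. Then $Z(w)=V^\dagger Z(\kappa)V$ with $V=\operatorname{diag}(e^{-i\tau x_j})$, so the phases of $Z(w)$ depend only on $\re w$. For fixed $X$, the function $\Theta(X^\dagger Z(w)X)$ is the argument of a nonvanishing analytic function. It is thus harmonic in the half-plane $\re w\ge\kappa_1$, and it is bounded there by $m\pi$. On the boundary line it does not exceed $\sigma_m(\kappa_1)$. By the maximum principle the same bound holds at $w=\kappa_2$. Maximizing over $X$ proves Eq.~(\ref{mono}).

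Consider now a reference problem with constant $\varphi_j$ and $\kappa=K\sin(\theta/2)$, where $K>0$ is constant. The narrow-gap limit is the case $K=\Delta/c$. Here $p=K\cos(\theta/2)$ falls with $\theta$, and $r=K^2/p-p$ grows. By (i)--(iii), the modes $\theta_1>\dots>\theta_n$, with $n\le M$, are simple roots of $F=(m-1)\pi$. Thus $\theta_m=\lambda_m(\kappa_m)$, where $\kappa_m=K\sin(\theta_m/2)$ decreases with $m$. Equation (\ref{mono}) gives $\sigma_m(\kappa_m)+\theta_{m+1}\le\sigma_{m+1}(\kappa_{m+1})$. Induction on $m$, as in Ref.~\cite{HLT}, yields
\begin{equation}
\sum_m\theta_m\le\sigma_n(\kappa_n)\le\Phi .
\label{upper}
\end{equation}

For the lower bound we need the dispersion function at complex $\theta$. In the basis (\ref{AB}) a defect acts by
\[
U_j=\frac1{\sin\theta}\begin{pmatrix}\sin(\theta-\varphi_j)&-\sin\varphi_j\\ \sin\varphi_j&\sin(\theta+\varphi_j)\end{pmatrix}.
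\]
Propagation to the next defect acts by $e^{\kappa\ell_j}Q_j$, with $Q_j=\operatorname{diag}(1,e^{-2\kappa\ell_j})$. Modes are the zeros of
\begin{equation}
D(\theta,\kappa)=\bigl[U_MQ_{M-1}U_{M-1}\cdots Q_1U_1\bigr]_{11}.
\label{D}
\end{equation}
For real $\theta\in(0,\pi)$ and $\kappa>0$, $D$ is a smooth nonvanishing multiple of $\sin F$. Off-diagonal elements enter $D$ in pairs, and $\sin^{-2}\theta=1+\cot^2\theta$. At fixed $\kappa$, therefore, $D$ is a polynomial in $\cot\theta$ of degree at most $M$, and it equals $e^{i\Phi}$ at $\cot\theta=-i$. Together with Eq.~(\ref{trace}), this gives
\begin{equation}
D(\theta,\kappa)=\prod_{m=1}^M\frac{\sin[\theta-\lambda_m(\kappa)]}{\sin\theta}\qquad(\kappa>0).
\label{factor}
\end{equation}

Define the meromorphic function
\[
f(\theta)=D\bigl(\theta,K\sin\tfrac\theta2\bigr)\prod_j\frac{\sin\theta}{\sin(\theta-\varphi_j)},
\]
and consider it in the strip $0\le\re\theta\le\pi$, where $\re\kappa\ge0$. Every term of Eq.~(\ref{D}) other than $\prod_j(U_j)_{11}$ contains the factor $\sin^{-2}\theta$. Hence $f=1+O(e^{-2|\im\theta|})$ uniformly as $\im\theta\to\pm\infty$.

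Inside the strip $\re\kappa>0$, so a zero of $D$ gives a solution that decays on both sides. The flux $\im(E^*H)$ is unchanged by the rotations, and between them
\[
\frac{d}{dx}\im(E^*H)=-\im p\,\Bigl[|H|^2+\bigl(1+K^2/|p|^2\bigr)|E|^2\Bigr].
\]
Integration over $x$ forces $\im p=0$, that is, real $\theta$. Thus, apart from possible cancellations, the zeros of $f$ inside the strip are the $\theta_m$ and its poles are the $\varphi_j$.

On the right edge, $\theta=\pi+iy$, the decay constant $\kappa=K\cosh(y/2)$ is real. Equation (\ref{factor}) gives $f=\prod_j\sin(\lambda_j-iy)/\sin(\varphi_j-iy)$. Each sine has a positive real part, and $\arg\sin(\lambda-iy)\to\pm(\lambda-\pi/2)$ as $y\to\pm\infty$. By Eq.~(\ref{trace}), a continuous branch of $\arg f$ therefore vanishes at both ends of this edge.

On the left edge, $\theta=iy$ with $y\ne0$, the constant $\kappa$ is imaginary. The matrices $U_j$ and $e^{\kappa\ell_j}Q_j$ then belong to $SU(1,1)$, so $|D|\ge1$. The quantity $\mathcal T(y)=|D|^{-2}$ is even in $y$. It is the transmittance of the defect region for Bloch polaritons in the adjacent pass band, at $|\omega-\Omega_0|=\Delta\cosh(y/2)$.

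We apply Littlewood's lemma \cite{Titchmarsh} to the rectangle $0\le\re\theta\le\pi$, $|\im\theta|\le T$. For $f$ free of zeros and poles on the right and horizontal sides, it states that
\[
2\pi\Bigl(\sum_{\rm zeros}\re\theta-\sum_{\rm poles}\re\theta\Bigr)
=\int_{-T}^{T}\ln\Bigl|\frac{f(iy)}{f(\pi+iy)}\Bigr|dy
+\int_0^\pi[\arg f(s+iT)-\arg f(s-iT)]\,ds,
\]
with $\arg f$ continued from the right side. The last integral vanishes as $T\to\infty$. The product multiplying $D$ in the definition of $f$ has period $\pi$ and cancels in the first integral. We obtain the trace formula
\begin{equation}
2\pi\Bigl(\Phi-\sum_m\theta_m\Bigr)+\int_0^\infty\ln\frac1{\mathcal T}\,dy
=2\int_0^\infty\sum_{j=1}^Mh(\lambda_j,y)\,dy,
\label{tf}
\end{equation}
where $\lambda_j=\lambda_j(K\cosh(y/2))$ and
\[
h(\lambda,y)=\tfrac12\ln\bigl(1+\sin^2\lambda/\sinh^2y\bigr)=\ln|\sinh(y+i\lambda)|-\ln\sinh y .
\]

To bound the right-hand side, introduce $G(\lambda,y)=\lambda^2/2+\int_y^\infty h(\lambda,s)\,ds$. Since $\ln|\sinh(s+i\lambda)|$ is harmonic in $(s,\lambda)$,
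\[
\frac{\partial^2G}{\partial\lambda^2}=\frac{\sinh y\cosh y}{\sinh^2y+\sin^2\lambda}\ge0\qquad(0<\lambda<\pi).
\]
So $G$ is convex in $\lambda$, and at $y=0$ it is linear. Its values at $\lambda=0$ and $\pi$ then give $G(\lambda,0)=\pi\lambda/2$. Summation by parts, with Eq.~(\ref{trace}), shows that
\[
\frac{d}{dy}\sum_jG(\lambda_j,y)+\sum_jh(\lambda_j,y)
=\sum_{m=1}^{M-1}\bigl[\partial_\lambda G(\lambda_m,y)-\partial_\lambda G(\lambda_{m+1},y)\bigr]\frac{d\sigma_m}{dy}\le0 .
\]
The inequality follows from convexity and Eq.~(\ref{mono}), because $\kappa$ grows with $y$. The sum $\sum_jG$ equals $\pi\Phi/2$ at $y=0$ and tends to $\sum_j\varphi_j^2/2$ as $y\to\infty$. Integrating over $y$ and using Eq.~(\ref{tf}), we arrive at
\begin{equation}
2\pi\Bigl(\Phi-\sum_m\theta_m\Bigr)+\int_0^\infty\ln\frac1{\mathcal T}\,dy\le\sum_j\varphi_j(\pi-\varphi_j),
\label{master}
\end{equation}
with equality for one defect.

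Both terms on the left of Eq.~(\ref{master}) are nonnegative. Dropping the second gives
\begin{equation}
\sum_m\theta_m\ge\frac12\sum_j\varphi_j(1+\varphi_j/\pi),
\label{lower}
\end{equation}
which completes the proof of Eq.~(\ref{rule}). Dropping the first shows that, in the narrow-gap limit, the integrated attenuation in a pass band never exceeds the sum of the attenuations of the separate defects.

It remains to return to arbitrary $\Gamma_0$. We use property (i) and the inequality $\tan(s/\Lambda)\le\Lambda^{-1}\tan s$ for $0<s<\pi/2$. In the actual structure, $p=K(\omega)\cos(\theta/2)$ and $r=K(\omega)\sin(\theta/2)\tan(\theta/2)$.

For the upper bound, take the reference problem with $K^{\max}$ and $\varphi_j^{\max}$, at the angle $\theta(\omega_m)/\Lambda$. Its $p$ is no smaller, and its $r$ no larger, than the actual values at $\omega_m$. Its mismatch is therefore at least $(m-1)\pi$. It follows that this problem has an $m$th mode, with $\theta_m\ge\theta(\omega_m)/\Lambda$. Equation (\ref{upper}) now gives the right inequality in Eq.~(\ref{exact}).

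For the lower bound, let $\theta_m$ be a mode of the reference problem with $K^{\min}$ and $\varphi_j^{\min}$. At the frequency where $\theta(\omega)=\theta_m/\Lambda$, the actual $p$ is no smaller, and the actual $r$ no larger, than the reference values at $\theta_m$. Thus $F(\omega)\ge(m-1)\pi$. By Eq.~(\ref{quant}) the actual structure has an $m$th mode, with $\theta(\omega_m)\ge\theta_m/\Lambda$. Equation (\ref{lower}) gives the left inequality, and Eq.~(\ref{exact}) is proved.

The constants in Eq.~(\ref{rule}) are best possible. The upper bound is attained by one defect. For any $M$ it is approached as all $\ell_j\to\infty$, since then $D\to\prod_j\sin(\theta-\varphi_j)/\sin\theta$.

For the lower bound, spread $M$ equal slips $vL/M$ uniformly over a length $L$, and let $M\to\infty$. Equation (\ref{prufer}) becomes $d\chi/dx=(p+v)\sin^2\chi+(v-r)\cos^2\chi$. If $r\ge v$, the angle $\chi$ stays negative. If $r<v$, it advances by $\pi$ over each distance $\pi[(p+v)(v-r)]^{-1/2}$. In the limit, the number of modes with $\theta_m>\theta$ is therefore at most $2+(L/\pi)[(p+v)(v-r)_+]^{1/2}$. The integral of this number over $\theta\in(0,\pi)$ is $\sum_m\theta_m$, and the limit may be taken under the integral because $F\le(v+K)L$. With $p\le K$ and $r\ge K\theta^2/4$, we find
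\[
\limsup_{M\to\infty}\sum_m\theta_m\le\frac{vL}{2}\sqrt{1+v/K}+2\pi .
\]
Since $\Phi=vL$, letting $L\to\infty$ and then $v\to0$ gives $\sum_m\theta_m/\Phi\to1/2$. So the coefficient of $\sum_j\varphi_j$ cannot be raised. With that coefficient fixed, one defect with $\varphi\to\pi$ shows that the coefficient of $\sum_j\varphi_j^2$ cannot be raised either.

These results also settle a design problem in the narrow-gap limit. Suppose that $n$ distinct frequencies, with angles $\theta_m^0$, are required to be the complete spectrum of one half-gap. By Eqs.~(\ref{count}) and (\ref{upper}), this needs at least $n$ defects and a total slip of at least $\sum_m\theta_m^0$. It can be achieved with $n$ defects and a total slip arbitrarily close to that value. Indeed, let the vector $\varphi$ range over a small closed ball around $\theta^0$. For large $\ell_j$, $D$ has $n$ simple zeros $\theta(\varphi)$ that are continuous in $\varphi$ and uniformly close to it. Equation (\ref{count}) excludes further modes. Brouwer's theorem, applied to $\varphi\mapsto\varphi-\theta(\varphi)+\theta^0$, then gives $\theta(\varphi)=\theta^0$ at some point of the ball.

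The displaced well of Ref.~\cite{DYL2} is the case $M=2$, $\ell_1=a$, $\varphi_1+\varphi_2=\pi$. By Eq.~(\ref{count}) it has exactly four modes. Equation (\ref{D}) reduces to
\[
\sin^2\theta=(1-e^{-2\kappa a})\sin^2\varphi_1 .
\]
For $\Delta\ll\Omega_0$, the root near $\theta=\pi$ gives $|\omega-\Omega_0|\simeq\Delta(\pi\Delta/2\Omega_0)^{1/2}\sin\varphi_1$, which is the pair found in Ref.~\cite{DYL2}. It was suggested there that the other two modes are nearly degenerate with this pair. In fact they come from the root $\theta\simeq(\pi\Delta/\Omega_0)\sin^2\varphi_1$. They lie near the outer edges of the gap, at a distance of about $(\pi^2\Delta^3/8\Omega_0^2)\sin^4\varphi_1$ from them.

For the InGaAs/GaAs parameters used in Ref.~\cite{DYL2}, $\Omega_0=1.491$~eV and $\Gamma_0=27$~$\mu$eV, one has $\Delta\simeq5.1$~meV, $c/\Delta\simeq94a$, and $\Lambda-1<10^{-3}$. According to Eq.~(\ref{two}), two barriers of width $1.3a$ bind three modes when fewer than about 135 wells separate them, and four modes beyond that distance. Two barriers of width $1.5a$ bind four modes at any distance. Our results concern spacing defects in an infinite lossless structure. Whether a particular mode can be resolved in a finite sample depends on exciton broadening, and has to be examined as in Refs.~\cite{DYL,DYL2}.

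\end{document}
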